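# A short proof of the Bohman–Michelen–Mubayi theorem on the largest clique-free set in a random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohman, Michelen and Mubayi determined the asymptotic distribution of the size of the largest $K_{r+1}$-free vertex set in $G_{n,1/2}$, for $r=o(\log\log n/\log\log\log n)$. Their proof rests on the Balogh–Samotij enumeration of clique-free graphs by hypergraph containers. We give a short proof for the whole range of $r$, with a smaller error term. It uses no containers, supersaturation, enumeration theorem or Janson inequality. One elementary greedy lemma replaces all of these. The only result we quote is the Stein–Chen bound for Poisson approximation.

## 1. Introduction

Logarithms are to base 2. Let $X$ be the largest size of a vertex set of $G=G_{n,1/2}$ that spans no $K_{r+1}$. Given $k$, let $Z_i$ be the number of $(k+1)$-sets that span exactly $i$ edges. For $1\le j\le r$ put
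$$\mu=\lfloor r/j\rfloor-1,\qquad \xi=j(\mu+2)-r .$$
Then $0\le\mu<r$ and $1\le \xi\le j$. The following is the main theorem of [BMM].

**Theorem 1 (Bohman, Michelen and Mubayi).** *Let $k=2\log n+O(\log\log n)$ and $r=o(\log\log n/\log\log\log n)$. For large $n$ and $1\le j\le r$,*
$$|\mathbb P(X\ge kr+j)-\mathbb P(Z_\mu\ge\xi)|\le(\log n)^{-1/2}.$$
*If $\lambda=\mathbb E Z_\mu\le n^{1/4}$, then also*
$$|\mathbb P(\operatorname{Po}(\lambda)\ge\xi)-\mathbb P(Z_\mu\ge\xi)|\le n^{-1/4}.$$

The intervals on which $X$ is concentrated are read off from this theorem in [BMM]. For $r=1$ one recovers the two-point concentration of the independence number, due to Bollobás and Erdős [BE] and Matula [M].

### The previous proof

To my knowledge, the proof in [BMM] is the only one so far. The recent concentration criterion of Akhmejanova and Kozhevnikov [AK] concerns classes of sparse graphs and does not apply when $r\ge2$.

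The hard direction is the upper bound on $X$. For it, [BMM] needs a bound on the number of $K_{r+1}$-free graphs on $m$ vertices that are $m^{3/5}$-far from $r$-partite. That bound is extracted from the proofs of Balogh and Samotij [BS, Section 6]. These use the efficient container lemma, supersaturated stability, and separate counts for unbalanced partitions, stars and matchings. The argument of [BMM] then excludes five further bad events, one of them by Janson's inequality.

Short proofs of container lemmas are now known [CS, NP]. Substituting one of them would replace only the first of these ingredients.

### What is new

Consider the three events

- $\mathcal A$: $X\ge kr+j$;
- $\mathcal B$: there are distinct $(k+1)$-sets $S_1,\dots,S_j$ with $e(S_1)+\dots+e(S_j)\le r-j$;
- $\mathcal C$: $Z_\mu\ge\xi$.

Here $e(S)$ is the number of edges of $G$ inside $S$.

**Theorem 2.** *Let $k$ be sufficiently large and $1\le j\le r\le \log k/(100\log\log k)$. Then, for every $n$,*
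$$\mathbb P(\mathcal A\,\triangle\,\mathcal B)\le 2^{-k/21}\qquad\text{and}\qquad \mathbb P(\mathcal B\,\triangle\,\mathcal C)\le (\log k)^3/k^2 .$$

This gives the first assertion of Theorem 1 with error $(\log n)^{-2+o(1)}$. It also shows that $\mathcal B$ describes $\mathcal A$ with an error polynomially small in $n$. The second assertion of Theorem 1 is a case of Lemma 4 below.

The proof is simpler for three reasons.

1. Lemma 3 shows that the non-edges which Turán's theorem forces in a clique-free graph can be taken, up to a small error, from a short list of graphs fixed in advance. Its proof is a greedy argument of about a page. It replaces everything imported from [BS].
2. Lemma 3 holds for all vertex subsets at once, so it also applies inside neighbourhoods. This removes Janson's inequality. The whole upper bound then needs only two union bounds.
3. Working with $\mathcal B$ keeps $\mu$ and $\xi$ out of the structural argument.

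**Credit.** The lower-bound construction, the idea of charging for edges with few common neighbours in another part, and the use of the Stein–Chen method come from [BMM]. The degree count at the end of Lemma 3 is Füredi's analysis [F] of Erdős's proof of Turán's theorem [E]. Building an approximation from a few cheaply described pieces is in the spirit of Frieze and Kannan [FK] and of Kleitman and Winston [KW].

## 2. A short list of witnesses for Turán's theorem

Let $\operatorname{dist}_s(H)$ be the least number of edges whose deletion makes $H$ $s$-colourable. Write $e_D(W)$ for the number of edges of a graph $D$ inside $W$, and $e_D(W,W')$ for the number between disjoint sets $W$ and $W'$.

Füredi's argument shows that a $K_{s+1}$-free graph $H$ on $w$ vertices has at least $w^2/(2s)+\operatorname{dist}_s(H)-w/2$ non-edges. In the next lemma, $D$ plays the role of the complement of $H$.

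**Lemma 3.** *Let $m$ be sufficiently large, $r\ge1$, $0<\varepsilon\le1/2$ and $\varepsilon^{r+1}\ge m^{-1/4}$. There is a family $\mathcal D$ of at most $2^{m^{7/4}}$ graphs on $[m]$ such that, for every graph $H$ on $[m]$, some $D\in\mathcal D$ satisfies the following.*

*(i) $e(D\cap H)\le\varepsilon m^2$.*

*(ii) Whenever $1\le s\le r$, $W\subseteq[m]$ and $H[W]$ is $K_{s+1}$-free,*
$$e_D(W)\ge\frac{|W|^2}{2s}+\operatorname{dist}_s(H[W])-10r\varepsilon m^2 .$$

*Proof.* Put $h=\lceil\varepsilon m\rceil$. The hypotheses give $h\le2\varepsilon m$ and $r\le\log m$.

**The family.** Let $D$ be a graph on $[m]$ and let $W\subseteq[m]$. For $\tau\subseteq[m]$, obtain $W_\tau$ from $W$ by removing the vertices of $\tau$ and all their $D$-neighbours. Call $\tau$ *live* if $|\tau|\le r$ and $|W_\tau|\ge h$. For live $\tau$, let $T_\tau$ consist of the $h$ vertices of smallest degree in $D[W_\tau]$, with ties broken by label. These notions depend only on $D$ and $W$.

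A *patch* for $D$ is specified by sets $W,S,Q\subseteq[m]$ and, for each $v\in Q$, a live set $\tau(v)$ containing $v$. It is the graph
$$\{vu:\ v\in Q,\ u\in S\cap T_{\tau(v)}\}.$$
Since $v\in\tau(v)$, a patch has no loops and shares no edge with $D$. Each $D$ has at most $(8m^r)^m$ patches, including the empty one.

Let $\mathcal D$ consist of the graphs obtainable from the empty graph in $\lfloor\sqrt m\rfloor$ steps, each of which adds a patch for the current graph. Then
$$\log|\mathcal D|\le m^{3/2}(3+r\log m)\le m^{7/4}.$$

**Choosing $D$.** Given $H$, call a patch $P$ *useful* if
$$e(P)\ge m^{3/2}/2\qquad\text{and}\qquad e(P\cap H)\le2\varepsilon\, e(P).$$
Start from the empty graph and add useful patches for as long as possible. The added patches are edge-disjoint, so this takes fewer than $\sqrt m$ steps. The resulting graph $D$ lies in $\mathcal D$, satisfies (i), and has no useful patch.

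**Growing a clique.** Fix $W$ and $s$ as in (ii). Let $\Gamma(\sigma)$ be the common $H$-neighbourhood of a set $\sigma$, with $\Gamma(\emptyset)=[m]$. Call a clique $\sigma$ of $H[W]$ *good* if
$$|\Gamma(\sigma)\cap T_\tau|\ge\varepsilon^{|\sigma|}h\qquad\text{for every live }\tau\supseteq\sigma .$$
The empty clique is good.

*Claim. If $\sigma$ is a good clique and $|W_\sigma|\ge h$, then $\sigma\cup\{v\}$ is a good clique for some $v\in T_\sigma$.*

Since $|\sigma|\le s\le r$, the set $\sigma$ is live. Put $S=\Gamma(\sigma)$ and $Q=S\cap T_\sigma$. For each $v\in Q$, the set $\sigma\cup\{v\}$ is a clique of $H[W]$. Suppose that none of these cliques is good. Then each $v\in Q$ has a live set $\tau(v)\supseteq\sigma\cup\{v\}$ with
$$|\Gamma(\{v\})\cap S\cap T_{\tau(v)}|<\varepsilon^{|\sigma|+1}h\le\varepsilon\,|S\cap T_{\tau(v)}|,$$
where the second inequality holds because $\sigma$ is good. Goodness of $\sigma$ also gives
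$$M:=\sum_{v\in Q}|S\cap T_{\tau(v)}|\ge(\varepsilon^rh)^2\ge m^{3/2}.$$
The patch specified by $W,S,Q$ and the sets $\tau(v)$ has at least $M/2$ edges, and fewer than $\varepsilon M$ of them lie in $H$. So it is useful. This contradiction proves the claim.

**Counting degrees.** Apply the claim repeatedly, starting from the empty clique. We obtain a clique $v_1,\dots,v_p$ of $H[W]$, so $p\le s$, and sets $W_i=W_{\{v_1,\dots,v_i\}}$ with $W_0=W$ and $|W_p|<h$. Put $V_i=W_{i-1}\setminus W_i$.

In $D[W_{i-1}]$ the vertex $v_i$ has degree $|V_i|-1$, and fewer than $h$ vertices have smaller degree. Summing degrees over $V_i$ gives
$$2e_D(V_i)+e_D(V_i,W_i)\ge2\binom{|V_i|}2-hm .$$
Let $g=\sum_i\big(\binom{|V_i|}2-e_D(V_i)\big)$ be the number of non-edges of $D$ inside the sets $V_i$. Then
$$e_D(W)\ge\sum_i\big(e_D(V_i)+e_D(V_i,W_i)\big)\ge\sum_i\binom{|V_i|}2+g-rhm .$$
By Cauchy–Schwarz,
$$\sum_i\binom{|V_i|}2\ge\frac{(|W|-|W_p|)^2}{2s}-\frac m2\ge\frac{|W|^2}{2s}-2hm .$$
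Deleting the edges that lie inside some $V_i$ or meet $W_p$ makes $H[W]$ $s$-colourable. By (i), therefore,
$$\operatorname{dist}_s(H[W])\le g+\varepsilon m^2+hm\le g+2hm .$$
The last three displays give (ii), since $(r+4)hm\le10r\varepsilon m^2$. ∎

## 3. Sets with few edges

From now on $k\to\infty$, the integers $r,j$ are as in Theorem 2, and all estimates are uniform in $r$ and $j$. Put
$$L=\log k,\qquad m=kr+j,\qquad b=\lceil k/L^4\rceil,\qquad f_n(a)=\binom na2^{-\binom a2}.$$
Thus $r=o(L)$ and $k<m\le kL$. Call a vertex set *sparse* if it spans at most $r$ edges.

We use the Stein–Chen bound in the following form [AGG, Theorem 1]. Let $Z=\sum_\alpha I_\alpha$ be a finite sum of indicator variables. Suppose each $I_\alpha$ is independent of the family $(I_\beta)_{\beta\notin J_\alpha}$, where $\alpha\in J_\alpha$. Then, for every $x$,
$$|\mathbb P(Z\ge x)-\mathbb P(\operatorname{Po}(\mathbb EZ)\ge x)|\le2\sum_\alpha\sum_{\beta\in J_\alpha}\mathbb EI_\alpha\,\mathbb EI_\beta+2\sum_\alpha\sum_{\beta\in J_\alpha\setminus\{\alpha\}}\mathbb E[I_\alpha I_\beta].\tag{1}$$

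The next lemma is the usual second moment calculation for independent sets.

**Lemma 4.** *Let $a\in\{k,k+1\}$, $N=2^{k/2+o(k)}$ and $y=f_N(a)$. For some $\delta=N^{-1+o(1)}(y+y^2)$, the following hold in $G_{N,1/2}$.*

*(a) The expected number of sparse $a$-sets is $N^{o(1)}y$. With probability at least $1-\delta$ they are pairwise disjoint.*

*(b) Let $0\le i\le r$, let $Z$ count the $a$-sets with exactly $i$ edges, and let $\lambda=\mathbb EZ$. Then $\lambda\ge y$, and for every $x$,*
$$|\mathbb P(Z\ge x)-\mathbb P(\operatorname{Po}(\lambda)\ge x)|\le\delta,\qquad \mathbb P(Z<x)\le2^xe^{-\lambda/2}+\delta .$$

*Proof.* An $a$-set carries at most $a^{2r}=N^{o(1)}$ graphs with at most $r$ edges. This gives the first assertion of (a), and also $y\le\lambda\le N^{o(1)}y$.

Let $\Delta$ be the expected number of ordered pairs of distinct, intersecting sparse $a$-sets. Then $\Delta\le N^{o(1)}\sum_{\ell=1}^{a-1}\Delta_\ell$, where
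$$\Delta_\ell=\binom Na\binom a\ell\binom{N-a}{a-\ell}2^{-2\binom a2+\binom\ell2}.$$
Put $w=\min(\ell,a-\ell)$. If $w=\ell$, then $\binom{N-a}{a-\ell}\le(a/N)^\ell\binom Na$ gives
$$\Delta_\ell\le y^2\big(a^2N^{-1}2^{w/2}\big)^w .$$
If $w=a-\ell$, then $\binom a2-\binom\ell2=w\big(a-\frac{w+1}2\big)$ gives
$$\Delta_\ell\le y\big(aN2^{-a+(w+1)/2}\big)^w .$$
In both cases the bracket is $N^{-1+o(1)}2^{w/2}$. This is $N^{-1+o(1)}$ for $w=1$, and it is at most $N^{-1/2+o(1)}$ for $2\le w\le a/2$. So its $w$th power is always at most $N^{-1+o(1)}$. Hence $\Delta\le N^{-1+o(1)}(y+y^2)$, which proves (a).

For (b), apply (1) with $J_\alpha$ the family of $a$-sets that meet $\alpha$. The two double sums are at most $\lambda^2a^2/N$ and $\Delta$. Finally,
$$\mathbb P(\operatorname{Po}(\lambda)<x)\le2^x\,\mathbb E\,2^{-\operatorname{Po}(\lambda)}=2^xe^{-\lambda/2}.\qquad ∎$$

Call $n$ *critical* if
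$$2^{-k/20}\le f_n(k+1)\le k^2 .$$
In Sections 4 and 5 we assume that $n$ is critical. The other values of $n$ will follow by monotonicity.

For critical $n$, the bounds $(n/a)^a\le\binom na\le n^a$ give $\log n=k/2+O(L)$. Hence
$$q:=\frac{f_n(k)}{f_n(k+1)}=\frac{(k+1)2^k}{n-k}=n^{1+o(1)}.$$
The ratio $f_n(a)/f_n(a+1)=(a+1)2^a/(n-a)$ increases with $a$. Therefore
$$f_n(a)\le k^2q^{\,k+1-a}\qquad\text{for all }0\le a\le n.\tag{2}$$

## 4. The upper bound

Given disjoint vertex sets, called *parts*, an edge is *inner* if it lies inside a part. A set $B$ *blocks* an edge $uv$ if $u,v\notin B$ and fewer than $b$ vertices of $B$ are adjacent to both $u$ and $v$.

**Lemma 5.** *With probability at least $1-2^{-k}$, every $K_{r+1}$-free $m$-set of $G$ has a partition into $r$ parts such that*

- *every part has at least $k-b$ vertices,*
- *every vertex lies in fewer than $b$ inner edges, and*
- *every inner edge is blocked by some part.*

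*Proof.* Take $\varepsilon=L^{-13}$. Since $13(r+1)\log L\le L/4$, Lemma 3 applies. Copy its family $\mathcal D$ onto each $m$-set $U\subseteq[n]$ by the increasing bijection.

Consider the pairs $(U,F)$, where $F$ is a graph on $U$ obtained from a member of $\mathcal D$ by adding at most $r$ vertex-disjoint cliques. Since $\log n\le m/(2r)+O(L)$, the number of pairs is at most
$$n^m\,2^{m^{7/4}}(r+1)^m\le2^{m^2/(2r)+m^{7/4}+O(mL)}.$$
For a fixed pair,
$$\mathbb P\big(e(F\cap G)=x\big)\le m^{2x}2^{-e(F)}\le2^{3Lx-e(F)}.$$
Take a union bound over the pairs and over $x<m^2$, and note that $m^{7/4}\le\varepsilon m^2$. With probability at least $1-2^{-k}$, every pair satisfies
$$e(F)\le\frac{m^2}{2r}+3L\,e(F\cap G)+2\varepsilon m^2.\tag{3}$$
Assume this. The rest of the proof is deterministic.

Let $U$ be a $K_{r+1}$-free $m$-set, and let $D$ be given by Lemma 3 for $H=G[U]$. Choose a partition $A_1,\dots,A_r$ of $U$ with the fewest inner edges, namely $t=\operatorname{dist}_r(H)$. Comparing (3) for $F=D$ with Lemma 3 for $W=U$ and $s=r$ gives $t=O(L\varepsilon m^2)$.

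Next let $F$ be $D$ together with the cliques on $A_1,\dots,A_r$. Let $c$ be the number of edges of $D$ that join different parts. Then $e(F\cap G)\le\varepsilon m^2+t$, and
$$e(F)=c+\sum_i\binom{|A_i|}2=c+\frac{m^2}{2r}+\frac12\sum_i\Big(|A_i|-\frac mr\Big)^2-\frac m2 .$$
So (3) gives
$$c+\frac12\sum_i\Big(|A_i|-\frac mr\Big)^2=O(L^2\varepsilon m^2)=O(k^2/L^9)=o(b^2).$$
In particular, every part has at least $k-b$ vertices.

*Claim. For $0\le s<r$, a $K_{s+1}$-free subset of $U$ has $b$ or more vertices in at most $s$ of the parts.*

For $s=0$ the subset is empty. For $s\ge1$, a counterexample contains a set $W$ consisting of exactly $b$ vertices from each of $s+1$ parts. By Lemma 3(ii),
$$\frac{(s+1)^2b^2}{2s}-10r\varepsilon m^2\le e_D(W)\le\frac{(s+1)b^2}2+c .$$
This gives $b^2/2\le c+10r\varepsilon m^2=o(b^2)$, a contradiction. The claim follows.

The neighbourhood in $U$ of a vertex of $U$ is $K_r$-free. By the claim, the vertex has fewer than $b$ neighbours in some part. It then has fewer than $b$ neighbours in its own part, since otherwise moving it would reduce $t$.

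If $uv$ is an inner edge, then $r\ge2$ and the common neighbourhood of $u$ and $v$ in $U$ is $K_{r-1}$-free. By the claim, it has fewer than $b$ vertices in each of at least two parts. One of these parts does not contain $uv$, and so blocks it. ∎

Define the *deficiency* of a set $A$ by $d(A)=k+1-|A|$. It may be negative. In a first moment count, each unit of deficiency gains a factor of at most $q$. Each blocked edge in the next lemma loses a factor of at least $q^{0.6}$.

**Lemma 6.** *With probability at least $1-n^{-0.1+o(1)}$, the following holds. Let $A_1,\dots,A_s$, where $1\le s\le r$, be any disjoint nonempty parts of total size at most $m$, with $|A_1|\ge k-b$. Let $t$ be the number of inner edges. Let $F$ be a graph formed by $x\ge0$ inner edges, all blocked by $A_1$, with at most two edges in each component. Then*
$$0.6\,x\le\sum_{i=1}^sd(A_i)+\frac{5Lt}k+0.1 .\tag{4}$$

*Proof.* Fix $s,t,x$ and the part sizes so that (4) fails. There are at most $rm^{r+4}=n^{o(1)}$ such choices. Let $d$ be the sum of the deficiencies. By (2), and since $q^{5L/k}=k^{5/2+o(1)}\ge m^2$, the expected number of tuples $(A_1,\dots,A_s)$ with exactly $t$ inner edges is at most
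$$m^{2t}\prod_if_n(|A_i|)\le k^{2r}q^{\,d+5Lt/k}.$$

Given the inner edges, there are at most $m^{2x}$ candidates for $F$, each vertex-disjoint from $A_1$. A component of $F$ is a path with $\ell\in\{1,2\}$ edges. A given vertex of $A_1$ forms a triangle with no edge of this path with probability $3/4$ if $\ell=1$, and $5/8$ if $\ell=2$. In both cases this is at most $0.8^\ell$.

If $A_1$ blocks every edge of the path, then this happens for all but at most $\ell b$ vertices of $A_1$. The probability of that is at most $(m^b\,0.8^{k-3b})^\ell$. These events are independent for different components, and independent of the inner edges, because they involve disjoint sets of pairs.

Now $b\log m=o(k)$, $q=2^{k/2+o(k)}$ and $2\log0.8<-0.64$. Hence $m^{b+2}\,0.8^{k-3b}\le q^{-0.6}$. The expected number of configurations with the fixed parameters is therefore at most
$$k^{2r}q^{\,d+5Lt/k-0.6x}\le k^{2r}q^{-0.1}=n^{-0.1+o(1)}.$$
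Summing over the parameters proves the lemma. ∎

**Proposition 7.** *For critical $n$, $\ \mathbb P(\mathcal A\setminus\mathcal B)\le n^{-0.1+o(1)}$.*

*Proof.* Assume $\mathcal A$ and the conclusions of Lemmas 5 and 6. We deduce $\mathcal B$. Take a $K_{r+1}$-free $m$-set, partition it as in Lemma 5, and let $t$ be the number of inner edges. The deficiencies of the parts sum to $r(k+1)-m=r-j$.

**Step 1: there are few inner edges.** Some part blocks at least $t/r$ inner edges. Every vertex lies in fewer than $b$ of them, so they contain a matching with at least $t/(2rb)$ edges. Apply (4) to all $r$ parts and this matching:
$$\frac{0.3\,t}{rb}\le r+\frac{5Lt}k .$$
Since $rbL=o(k)$, it follows that $t=O(r^2b)=O(k/L^2)$. In particular, $5Lt/k<0.1$.

**Step 2: what one part can block.** Call a part *full* if it has exactly $k+1$ vertices. Fix any part $B$ and put $d=d(B)$. Let $x_1\ge x_2\ge\cdots$ be the numbers of edges that $B$ blocks in the individual full parts other than $B$, followed by zeros.

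Apply (4) to $B$ and these full parts, taking $\min(x_i,2)$ blocked edges from the $i$th. By Step 1,
$$0.6\sum_i\min(x_i,2)<d+0.2 .$$
Hence $d\ge0$. If $d=0$, then $B$ blocks no edge of a full part. If $d\ge1$, then $\sum_i\min(x_i,2)\le2d-1$, and we claim that
$$\sum_{i\ge d}x_i\le d .\tag{5}$$
Indeed, $x_d\ge2$ is impossible, and (5) is trivial if $x_d=0$. If $x_d=1$, then the first $d-1$ terms of $\sum_i\min(x_i,2)$ contribute at least $d-1$. The remaining terms equal $x_i$ and so sum to at most $d$.

**Step 3: discarding full parts.** Call a part $B$ *short* if $d(B)\ge1$. By Step 2 every part is full or short. The deficiencies sum to $r-j$, so the number of full parts is
$$j+\sum_{B\text{ short}}\big(d(B)-1\big).$$
For each short part $B$, mark the $d(B)-1$ full parts in which it blocks the most edges. At least $j$ full parts remain unmarked.

Every edge in an unmarked full part is blocked by some part $B$, and $B$ is short by Step 2. By (5), $B$ blocks at most $d(B)$ such edges. So the unmarked full parts contain at most $\sum_Bd(B)=r-j$ edges in total. Any $j$ of them witness $\mathcal B$. ∎

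## 5. The lower bound

**Proposition 8.** *For critical $n$, $\ \mathbb P(\mathcal B\setminus\mathcal A)\le n^{-1/2}$.*

*Proof.* Fix a $(k+1)$-set $S$ and two vertices $u,v\in S$. A *cover* of the pair $uv$ is an independent $k$-set outside $S$ that contains no common neighbour of $u$ and $v$.

Expose the pairs joining $u$ or $v$ to vertices outside $S$. The number of vertices outside $S$ that are not adjacent to both has distribution $\operatorname{Bin}(n-k-1,3/4)$. By Chebyshev's inequality, it is at least $N=\lceil0.74n\rceil$ with probability $1-O(1/n)$. In that case the first $N$ such vertices span a copy of $G_{N,1/2}$. We have
$$f_N(k)=(1+o(1))\,0.74^k\,q\,f_n(k+1)\in[n^{0.03},n^{0.14}],$$
because $1+2\log0.74=0.131\ldots$ and $n^{-0.1+o(1)}\le f_n(k+1)\le n^{o(1)}$.

Apply both parts of Lemma 4, with $a=k$, $i=0$ and $x=m$. They show that, with probability at least $1-n^{-0.7}$, the pair $uv$ has $m$ pairwise disjoint covers. This event is independent of $G[S]$.

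The expected number of sparse $(k+1)$-sets is at most $n^{o(1)}$. So a union bound and Lemma 4(a) show that, with probability at least $1-n^{-1/2}$,

- every pair in every sparse $(k+1)$-set has $m$ pairwise disjoint covers, and
- the sparse $(k+1)$-sets are pairwise disjoint.

Assume these two properties, and let $S_1,\dots,S_j$ witness $\mathcal B$. These sets are sparse, hence disjoint. List $r-j$ distinct pairs, each inside some $S_i$, including all edges inside the sets $S_i$.

For each listed pair in turn, choose a cover disjoint from the sets $S_i$ and from the covers already chosen. This is possible because fewer than $m$ vertices have been used so far. The union $U$ of the sets $S_i$ and the chosen covers has $j(k+1)+(r-j)k=m$ vertices.

Let $K$ be a clique in $U$, and put $c_i=|K\cap S_i|$. Then $K$ contains $\sum_i\binom{c_i}2\ge\sum_i(c_i-1)$ listed pairs, and it misses the chosen cover of each of them. It meets every other chosen cover in at most one vertex. Hence
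$$|K|\le\sum_{i=1}^jc_i+(r-j)-\sum_{i=1}^j(c_i-1)=r .$$
So $U$ is $K_{r+1}$-free, and $\mathcal A$ holds. ∎

## 6. Proofs of the theorems

*Proof of Theorem 2.* **Critical $n$.** Propositions 7 and 8 give
$$\mathbb P(\mathcal A\,\triangle\,\mathcal B)\le2^{-k/20+o(k)}.\tag{6}$$

To compare $\mathcal B$ with $\mathcal C$ we use the identity
$$\xi\mu+(j-\xi)(\mu+1)=r-j .$$
For $0\le i\le r$, let $\mathcal E_i$ be the event that $Z_i<r$ and some $(k+1)$-set has fewer than $i$ edges.

If $\mathcal B$ holds and $Z_\mu<\xi$, then the identity forces one of the $j$ sets to have fewer than $\mu$ edges. If $Z_\mu\ge\xi$ and $\mathcal B$ fails, then it forces $Z_{\mu+1}<j-\xi$. Hence $\mathcal B\,\triangle\,\mathcal C\subseteq\mathcal E_\mu\cup\mathcal E_{\mu+1}$.

Put $\lambda_i=\mathbb EZ_i$. If $\lambda_i\ge L^2$, then Lemma 4(b) gives
$$\mathbb P(\mathcal E_i)\le2^re^{-L^2/2}+n^{-1+o(1)}\le k^{-2}.$$
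Suppose instead that $\lambda_i<L^2$. For $1\le\ell\le r$ we have
$$\frac{\lambda_{\ell-1}}{\lambda_\ell}=\frac{\ell}{\binom{k+1}2-\ell+1}\le\frac{2r}{k^2},$$
so $\mathbb P(\mathcal E_i)\le\sum_{\ell<i}\lambda_\ell\le4rL^2/k^2$. Therefore
$$\mathbb P(\mathcal B\,\triangle\,\mathcal C)\le8rL^2/k^2 .\tag{7}$$

**All other $n$.** Keep $k,r,j$ fixed, and write $\mathbb P_n$ for probability in $G_{n,1/2}$. The quantity $f_n(k+1)$ is nondecreasing in $n$ and tends to infinity. It is below $2^{-k/20}$ for $n\le2k+1$, and from then on it at most doubles at each step. So the critical values of $n$ form a nonempty interval $[n_-,n_+]$, with
$$f_{n_-}(k+1)\le2^{1-k/20},\qquad f_{n_+}(k+1)\ge k^2/2 .$$
The event $\mathcal B$ requires a sparse $(k+1)$-set, and it holds whenever $Z_0\ge r$. Lemma 4 therefore gives
$$\mathbb P_{n_-}(\mathcal B)\le2^{-k/20+o(k)},\qquad\mathbb P_{n_+}(\mathcal B^c)\le2^{-k/2+o(k)}.$$

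Each of $\mathcal A,\mathcal B,\mathcal C$ is preserved when vertices are added to the graph. Let $\mathcal G$ be $\mathcal A$ or $\mathcal C$. For $n<n_-$,
$$\mathbb P_n(\mathcal G\,\triangle\,\mathcal B)\le\mathbb P_{n_-}(\mathcal G\cup\mathcal B)\le\mathbb P_{n_-}(\mathcal B)+\mathbb P_{n_-}(\mathcal G\,\triangle\,\mathcal B).$$
For $n>n_+$,
$$\mathbb P_n(\mathcal G\,\triangle\,\mathcal B)\le1-\mathbb P_{n_+}(\mathcal G\cap\mathcal B)\le\mathbb P_{n_+}(\mathcal B^c)+\mathbb P_{n_+}(\mathcal G\,\triangle\,\mathcal B).$$
Thus (6) and (7) hold for every $n$ after adding $2^{-k/20+o(k)}$ to their right-hand sides. Since $r=o(L)$, this proves Theorem 2. ∎

*Proof of Theorem 1.* Here $k\sim2\log n$ and $r=o(\log k/\log\log k)$, so Theorem 2 applies for large $n$. It gives
$$|\mathbb P(\mathcal A)-\mathbb P(\mathcal C)|\le2^{-k/21}+\frac{(\log k)^3}{k^2}=(\log n)^{-2+o(1)}\le(\log n)^{-1/2}.$$
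For the second assertion, apply Lemma 4(b) with $N=n$, $a=k+1$, $i=\mu$ and $x=\xi$. Since $y\le\lambda\le n^{1/4}$, the error is at most $n^{-1/2+o(1)}\le n^{-1/4}$. ∎
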